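\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Fib}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\bP}{\mathbf P}
\newcommand{\id}{\mathrm{id}}

\title{A join-the-shortest-queue network\\ without a large deviation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider open networks of FIFO servers with Poisson arrivals and
exponential service. Every customer makes a bounded number of visits, each
time joining the shortest queue in a set determined by its class. We construct
such a network which is positive recurrent and whose scaled queue length
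process, started empty, obeys no large deviation principle. The order of the
customers in the long queues is made to encode an approximate action of an
arithmetic group on the circle. A rigidity property of this action forces a
certain rare event to be exponentially more likely at scales tied to the
Fibonacci numbers than at the scales in between.
\end{abstract}

\section{Introduction and summary}

\paragraph{Motivation}
Join-the-shortest-queue (JSQ) routing is a standard test case for the large
deviation theory of systems with discontinuous dynamics. Puhalskii and
Vladimirov \cite{PV} proved the large deviation principle (LDP) for any number
of FIFO exponential servers and any number of arrival streams, each with its
own set of admissible servers. In their model a customer is served once. Among
the variants they mention is the one where served customers are routed back.

The experience with networks has been that an LDP holds and that the difficulty
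lies in finding the action functional. Dupuis, Ellis and Weiss \cite{DEW} gave
a general upper bound. Dupuis and Ellis \cite{DE} proved that an LDP exists for
a wide class of Markov models on $\Z_+^K$ under a communication condition. The
action functional was then studied by Atar and Dupuis \cite{AD} and
Ignatiouk-Robert \cite{Ign}. There are also LDPs for single class networks with
general inputs, see Puhalskii \cite{Puh07} and Lelarge \cite{Lel}, for
critically loaded multiclass feedforward networks, see Majewski \cite{Maj}, and
for JSQ with many servers, see Budhiraja, Friedlander and Wu \cite{BFW}. These
results do not cover multiclass FIFO networks with feedback, whose state
records the order of the classes in each queue. The negative results we know
of, Gamarnik \cite{Gam} and Gamarnik and Meyn \cite{GM}, concern stationary
distributions. We show that the sample path LDP itself can fail.

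\paragraph{Model}
We take the Markovian model of \cite{PV} with equal weights and allow a served
customer to be routed again as a member of another class. Routes have bounded
length. The network does not depend on the scaling parameter $n$ and starts
empty.

\paragraph{Methods}
A deterministic machine can distinguish between scales, for instance by
repeatedly doubling a counter. Such a device is useless here. Any $o(n)$
service completions can be put out of order at no exponential cost, and
$\epsilon n$ of them at a cost that is small with $\epsilon$. We need a
property of $n$ that can be checked in spite of a positive fraction of faults.

A FIFO queue defines a monotone map from departure times to arrival times. By
comparing random labels that have travelled along different routes, a network
can check relations between such maps. We make it check the relations of a
group $\Gamma$ of M\"obius transformations. We prove that maps which are close
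to these transformations, and satisfy the relations at most points, are
conjugate to them down to the scale of single customers. This provides
coordinates in which arithmetic can be done accurately in the presence of
faults. The network then verifies the equation $M'^2-MM'-M^2=-1$ in integers,
with $M^6$ asymptotically proportional to $n$. The solutions are exponentially
sparse.

Several ideas are borrowed. M\"obius maps were used as monotone expanders by
Bourgain and Yehudayoff \cite{BY}. Lemma~\ref{le:erg} is a known strong
ergodicity property, see Boutonnet, Ioana and Salehi Golsefidy \cite{BIS}.
Improving an approximate conjugacy by averaging is in the spirit of Fisher and
Margulis \cite{FM}. The last step uses the linearity test of Blum, Luby and
Rubinfeld \cite{BLR} and the stability argument of Hyers \cite{Hy}.

\paragraph{Contribution}
We show that the LDP of \cite{PV} does not survive class dependent feedback,
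even in a stable network with bounded routes. Thus the existence theorem of
\cite{DE} has no counterpart for multiclass FIFO networks with state dependent
routing. The rigidity statement, Lemma~\ref{le:rig}, may be of independent
interest.

\paragraph{Organisation}
Section~\ref{sec:main} states the result. Section~\ref{sec:proof} derives it
from a deterministic lemma, which is proved in Section~\ref{sec:key}. The
appendix reviews the facts about $\Gamma$ that we use.

\paragraph{Notation, terminology, conventions}
LDPs are for scale $n$, and $\D(\R_+,\R^K)$ carries the Skorohod
$J_1$-topology. Composition of maps is written as a product. An increasing map
is $C$-bi-Lipschitz if its slopes lie in $[1/C,C]$. We write $\T=\R/\Z$ and
$\varphi=(1+\sqrt5)/2$, and $\{y\}$ is the fractional part of $y$. The set
$\Fib=\{1,2,5,13,\ldots\}$ consists of the Fibonacci numbers of odd index.
These are the $M\in\N$ for which $M'^2-MM'-M^2=-1$ has a solution $M'\in\N$.

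Suppose $|k(x)-k(x')|\le\kappa|x-x'|+e$ on a set. \emph{McShane's formula}
$\inf_{x'}(k(x')+\kappa|x-x'|)$ gives a $\kappa$-Lipschitz function within $e$
of $k$ on that set. Together with the Hardy--Littlewood maximal inequality it
yields \emph{Lipschitz truncation}: if $k'\to0$ in $L^1$, then $k$ can be
changed on a set of vanishing measure so that its Lipschitz constant tends to
zero.

\section{Failure of the LDP for join the shortest queue}
\label{sec:main}

\paragraph{Dynamics}
A \emph{JSQ network} has $K$ single server FIFO stations with unlimited buffers
and finitely many customer classes. Exogenous customers of the various classes
arrive in independent Poisson processes. A customer of class $m$ joins a
station with fewest customers in a set $S_m$. Ties are broken by a rule that
depends only on $m$ and on the set of tied stations. The service time at
station $k$ is exponential with rate $\mu_{km}>0$. After service the customer
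either leaves or takes a new class and is routed again, as determined by
$(k,m)$. The network has \emph{bounded routes} if the number of visits a
customer can make is bounded.

The ordered contents of the queues form a Markov chain, which we start from the
empty state. Let $Q(t)\in\Z_+^K$ be the vector of queue lengths and let
$\overline Q^n(t)=Q(nt)/n$.

\paragraph{Statement of the result}
\begin{theorem}\label{the:main}
There exist a positive recurrent JSQ network with bounded routes, a closed set
$F\subset\D(\R_+,\R^K)$ and an open set $O\supset F$ such that
\begin{equation}\label{eq:gap}
\liminf_{n\to\infty}\frac1n\log\bP(\overline Q^n\in O)
<\limsup_{n\to\infty}\frac1n\log\bP(\overline Q^n\in F).
\end{equation}
In particular, $\{\overline Q^n,\,n\in\N\}$ obeys no LDP. The network can be
chosen to have either one of the following properties:
\begin{enumerate}
\item[(a)] each $S_m$ has at most two elements and ties are broken by a fixed
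ordering of the stations;
\item[(b)] each $S_m$ has at most three elements and the service rates depend
on the station only.
\end{enumerate}
\end{theorem}

\paragraph{Comments and corollaries}
An LDP with any functional $\mathbf I$ would make the left-hand side of
\eqref{eq:gap} at least $-\inf_O\mathbf I$ and the right-hand side at most
$-\inf_F\mathbf I$, which is impossible. Version (b) differs from the Markovian
model of \cite{PV} only in the feedback.

The transition rates are bounded, so the $\overline Q^n$ are
$\mathbb C$-exponentially tight and have large deviation limit points, see
Puhalskii \cite{Puh01}. By the theorem there are at least two. Hence no system
of idempotent equations satisfied by all the limit points can have a unique
weak solution. For $\mathbb C$-exponentially tight sequences, LDPs for the
finite dimensional distributions imply the LDP, see Feng and Kurtz
\cite[Chapter 4]{FK}. This gives the following consequence.

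\begin{theorem}
For the network of Theorem~\ref{the:main} there are times $t_1,\ldots,t_j$ such
that the vectors $(\overline Q^n(t_1),\ldots,\overline Q^n(t_j))$ obey no LDP.
\end{theorem}

The network is very large, and the proof does not estimate its size. We do not
know whether the LDP can fail for FIFO networks whose routing ignores the queue
lengths.

\section{Proof of Theorem~\ref{the:main}}
\label{sec:proof}

We first state a lemma which says that a certain local pattern of monotone maps
can be reproduced at special sizes only. We then turn the pattern into a finite
test and build a network that performs the test.

\paragraph{Configurations and imitations}
Let us be given countably many \emph{letters} $\alpha$, constants
$C_\alpha\ge1$ and a compact metric space of \emph{colours}. A
\emph{configuration} consists of increasing homeomorphisms $f_\alpha$ of $\R$
and a Borel colouring $c$ of $\R$. One of the maps $f_\alpha$ is distinguished
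and denoted by $z_1$. A \emph{word} $w$ is a finite product of letters, their
inverses and translations by rational numbers, and $f_w$ is the corresponding
map. The \emph{picture} at $v\in\R$ is the collection, over all words $w,w'$, of
\[
c(f_wv),\qquad \text{the oscillation of $c$ on }[f_wv-1,f_wv+1],\qquad
f_wv-f_{w'}v\in[-\infty,\infty].
\]
Pictures lie in a compact metrisable product space, on which we fix a metric.

Let $\cK$ be a closed subset of this space. A configuration is a
\emph{$\delta$-imitation of $\cK$ of size $N$} if each $f_\alpha$ is
$2C_\alpha$-bi-Lipschitz and, for all $v\in[-N/\delta,N/\delta]$ outside a set
of measure $\delta N$, the picture at $v$ is within $\delta$ of $\cK$ and
$|z_1v-v-N|\le\delta N$.

\begin{lemma}\label{le:key}
For suitable letters, constants and colours there exist $L\in\N$, $\delta>0$
and a closed set $\cK$, on which all the oscillations vanish, with the
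following properties.
\begin{enumerate}
\item[(i)] For infinitely many $N$ of the form $L^2M^6$, $M\in\Fib$, there is a
\emph{model configuration}. In it $z_1v=v+N$, each $f_\alpha$ is
$C_\alpha$-bi-Lipschitz, $|f_\alpha v-v|\le C_\alpha N$, and $c$ and the
$f_\alpha-\id$ have period $N$. The distance from $\cK$ of the picture at a
uniform point of $[0,N]$ tends to zero in probability as $N\to\infty$.
\item[(ii)] The size of every $\delta$-imitation of $\cK$ is within a factor of
$2$ of $L^2M^6$ for some $M\in\Fib$.
\end{enumerate}
\end{lemma}

\paragraph{Pointer tests}
A \emph{pointer system} assigns to integers $v$ a symbol from a finite set and
integers $g_1v,\ldots,g_rv$ smaller than $v$. We put $g_0v=v-1$. A \emph{test
of depth $D$} is a condition on $v$ built by means of ``and'' and ``or'' from
the statements ``$gv$ carries a given symbol'' and ``$gv=g'v$''. Here $g$ and
$g'$ are products of at most $D$ of the \emph{pointers} $g_0,\ldots,g_r$.

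\begin{lemma}\label{le:test}
There exist $r,\ell\in\N$, $\epsilon_0>0$ and a test with the following
properties.
\begin{enumerate}
\item[(i)] For the $N$ of Lemma~\ref{le:key}(i) there is a pointer system on
$\Z$ that fails the test at $o(N)$ points of any interval of length $N$. For
$1\le i\le r$, the pointer $g_i$ is nondecreasing, takes values congruent to
$i$ modulo $r$, is within $O(1)$ of an $O(1)$-bi-Lipschitz map, and satisfies
$2\le v-g_iv=O(N)$. Also, $v-g_1v=\ell N+O(1)$.
\item[(ii)] Let $N$ be large and let $I$ be an interval of at least
$N/\epsilon_0$ integers. Suppose that at all but $\epsilon_0|I|$ of its points,
called good, the test is passed and $|v-g_1v-\ell N|\le\epsilon_0N$. Suppose
that each $g_i$ is nondecreasing on the good points, and that its increments
across the gaps between them add up to at most $\epsilon_0|I|$. Then $N$ is
within a factor of $2$ of $L^2M^6$ for some $M\in\Fib$.
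\end{enumerate}
\end{lemma}

\begin{proof}
Cover a neighbourhood of $\cK$ by finitely many \emph{boxes}. A box is given by
finitely many conditions of the forms ``$f_wv\ge f_{w'}v$'' and ``the colours
within distance $3$ of $f_wv$ lie in a given ball''. We take the boxes so small
that they stay within $\delta$ of $\cK$ when $3$ is replaced by $1$ and the
conditions are slightly relaxed. Only finitely many letters and translations
occur. We treat these translations as letters and include $z_1$.

Let $k$ be a large integer. In a model configuration consider the \emph{delay
maps}
\[
Z=z_1^{-1},\qquad F_\alpha^\pm=f_\alpha^{\pm1}Z^k,\qquad
P_{ww'}=\min(\id,f_{w'}f_w^{-1}),
\]
with one map $P_{ww'}$ for each order condition. They move points backwards by
$O(N)$. Number them $1,\ldots,r$, with $Z$ first. If $e$ bounds the lengths of
our words, then each $f_wZ^{ke}$ is a product of $Z$ and the $F_\alpha^\pm$.

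Stretch the line by a factor $\ell$. Let $g_iv$ be the largest integer
congruent to $i$ that lies at least $2$ below the image of $v$ under the $i$-th
delay map. Let the symbol be the colour, rounded to a fine finite net. For the
finitely many products used below, the rounding errors are bounded by a
constant $C_0$ that does not depend on $\ell$. A test can express, with the
help of $g_0$, that a difference $gv-g'v$ lies in a given bounded interval. Our
test requires the following, up to $C_0$.
\begin{enumerate}
\item $ZF_\alpha^\pm=F_\alpha^\pm Z$ and $F_\alpha^+F_\alpha^-=Z^{2k}$.
Moreover, $F_\alpha^+=Z^{k-1}$ for the letter $z_1$, and $F_\alpha^+$ is the
appropriate shift of $Z^k$ when $\alpha$ is a translation.
\item The increments $g_iv-g_iv'$, for $v-\ell\le v'\le v$, obey the
bi-Lipschitz bounds of the $i$-th delay map.
\item The conditions of some box hold at $Z^{ke}v$. An order condition is
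checked in the form $P_{ww'}f_w=f_{w'}$, and symbols are checked within
distance $2\ell$.
\end{enumerate}
Part (i) follows from Lemma~\ref{le:key}(i), after a suitable choice of the
origin of the integer lattice.

For (ii), give each gap a mass equal to its length plus the increments of the
$g_i$ across it, and apply the maximal inequality. After a fraction
$O(\sqrt{\epsilon_0})$ of the good points is discarded, the bounds in
requirement 2 hold for all pairs of good points. The additive error is
$O(C_0)$, and the constants deteriorate by a factor close to $1$ if $\ell$ is
large and $\epsilon_0$ is small. By McShane's formula, each $g_i$ is within
$O(C_0)$ on these points of a homeomorphism with the same bi-Lipschitz bounds.

Shrink the line by $\ell$ and give these homeomorphisms the names of the delay
maps. Put $z_1=Z^{-1}$ and $f_\alpha=F_\alpha^+Z^{-k}$, let the unused letters
act trivially, and colour the line by the symbols. By requirement 1, the
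products in requirement 3 equal $f_wZ^{ke}+O(C_0/\ell)$ outside a fraction
$O(\sqrt{\epsilon_0})$ of the points. Pointers move backwards, so
$P_{ww'}f_w=f_{w'}$ implies the order condition up to the same error. Choose
$\ell$ large and then $\epsilon_0$ small. By averaging, a translate of this
configuration is a $\delta$-imitation of size $N$, and Lemma~\ref{le:key}(ii)
applies.
\end{proof}

\paragraph{The network}
The construction has parameters $J,A\in\N$, $\lambda<1/5$ and $R>1$. The
stations are $r$ \emph{tapes}, a \emph{counter}, one or two \emph{probes}, and
a \emph{state station} for each of the finitely many states described below. An
exogenous customer carries a symbol and a \emph{label} in $\{1,\ldots,A\}$. All
the combinations arrive at equal rates, with total rate $\lambda$. The route is
\[
\text{scan, hold, scan, tape, scan, hold, scan, counter.}
\]
A \emph{hold} is a service at a state station. Holds and services at the tapes
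and at the counter have rate $1$. In a \emph{scan} the customer examines the
state stations in turn, in one of two ways that correspond to the two versions
of the theorem.
\begin{enumerate}
\item[(a)] It chooses between the state station and the probe, preferring the
former at a tie. It is served at rate $R$ at the state station and at rate
$R^2$ at the probe.
\item[(b)] It chooses between the state station and two probes of rate $R$. It
takes the first probe if all three are tied, and the second if only the probes
are tied. If it is ever sent to the state station, it is served there at rate
$1$ and leaves.
\end{enumerate}
A customer that scans alone thereby learns which state stations are occupied.

Number the customers in the order of arrival. Let $g_iv$ be the last customer
to leave tape $i$ before customer $v$ arrives. The \emph{record} of $v$ is
meant to list the symbols and labels of all the customers $gv$, where $g$ is a
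product of at most $D$ pointers. An \emph{entry} is an exogenous arrival or a
departure from a tape. A \emph{state} consists of a phase in $\Z/3\Z$, the
number of arrivals modulo $r$, and a list of the last $J$ entries, with their
types and the records of the customers concerned.

After an entry, the customer expects its scan to find exactly one occupied
station, which tells it the current state. An arriving customer assembles its
record from the records in the list. It runs the test on this record, taking
equal labels to mean equal customers. Its tape is its number modulo $r$,
according to the state. At either kind of entry the customer advances the phase
by one, updates the count and the list, and holds at the station of the new
state. After a hold, the customer expects to find exactly one occupied station,
with phase one ahead of its own.

A customer is \emph{flagged} if a scan gives an unexpected result, if the list
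it reads lacks an arrival or a departure from some tape, or if its test fails.
Missing data are replaced by fixed default values. A flagged customer follows
its route but skips the counter. The information carried by a customer is
finite, and we take it as the class. This is a JSQ network with bounded routes.

For $R\ge4K$ the mean service times along any route add up to at most $5$.
Assign to each customer the largest such sum over the possible remainders of
its route. The total over all customers has drift at most $5\lambda-1$ when the
network is nonempty, so the chain is positive recurrent.

The parameters are chosen in the order $J,\epsilon,\Lambda,\lambda,A,R$, where
$\epsilon$ is small and $\Lambda$ is large compared with $1/\epsilon$. Implied
constants depend only on the test and on $J$. Let $q_1$ and $q_c$ be the
coordinates of a path $q$ for tape $1$ and for the counter. Let $F$ be the
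closed set of paths such that
\[
\sum_kq_k\le r+1\text{ on }(\tfrac12,\tfrac54),\qquad
|q_1-1|\le\epsilon\text{ on }(\tfrac12,3),\qquad
q_c\ge\Lambda+1\text{ on }(\tfrac74,3).
\]
Let $O$ be the interior of the set of paths such that
\[
\sum_kq_k(1)\le r+2,\qquad |q_1-1|\le2\epsilon\text{ on }[1,2],\qquad
q_c(2)\ge\Lambda .
\]
Then $F\subset O$.

\paragraph{The lower bound}
Let $N$ be as in Lemma~\ref{le:key}(i) and let $n=\lfloor\ell N/r\rfloor$. We
prescribe a run with $\lfloor(1+\epsilon/2)\Lambda n\rfloor$ arrivals that
follows the pointer system of Lemma~\ref{le:test}(i). Customer $v$ carries the
symbol of $v$ and any label. Just before it arrives, tape $i$ releases its
customers with numbers up to $g_iv$, one at a time. Every entry but the first
is followed by the end of the older hold. The first $rn$ arrivals take place
before time $n/2$ and the others between $5n/4$ and $7n/4$. Nothing else
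happens before time $3n$.

We choose $J$ so large that, after $O(n)$ arrivals, any $J$ consecutive entries
include an arrival and a departure from each tape. All but $O(n)+o(\Lambda n)$
customers then reach the counter, and so $\overline Q^n\in F$.

Give each prescribed arrival, tape departure and end of a hold a time slot of
length of order $1/\Lambda$. Require it to occur in the first half of the slot,
and require its scan to last less than half a slot. For large $R$ the latter
has probability at least $1/2$. The transitions that do not belong to a scan
have total rate at most $r+4$. Hence
\begin{equation}\label{eq:lower}
\bP(\overline Q^n\in F)\ge\lambda^{(1+\epsilon/2)\Lambda n}e^{-C_1n},
\end{equation}
where $C_1$ does not depend on $\lambda$, $A$ or $R$. We fix $\lambda$ so that
$\lambda^{\epsilon\Lambda/2}<e^{-C_1}$.

\paragraph{The upper bound}
Now let $n=\lfloor8\ell L^2M^6/r\rfloor$ with $M\in\Fib$ large, and let
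$N=rn/\ell$. Successive elements of $\Fib$ have ratio at least $2$, so $N$
violates the conclusion of Lemma~\ref{le:test}(ii). We show that
\begin{equation}\label{eq:upper}
\bP(\overline Q^n\in O)\le3\lambda^{(1+\epsilon)\Lambda n}.
\end{equation}
Together with \eqref{eq:lower}, this proves the theorem.

We consider the time interval $[0,2n]$. The probability of more than
$(1+\epsilon)\Lambda n$ arrivals is at most $\lambda^{(1+\epsilon)\Lambda n}$.
Assume that there are no more than this and that $\overline Q^n\in O$. Then at
most $\epsilon\Lambda n$ customers are not in the counter at time $2n$.

Call a transition a \emph{collision} if a service of higher rate is in progress
when it occurs, arrivals being counted as having rate $1$. Given the past, the
next transition is a collision with probability at most $(K+1)/R$. There are
$O(K\Lambda n)$ transitions, and $K$ does not depend on $R$. For large $R$ we
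may therefore assume that there are at most $\epsilon\Lambda n$ collisions, at
the cost of a second term $\lambda^{(1+\epsilon)\Lambda n}$.

A scanning customer is \emph{misplaced} if it joins a state station while a
probe is occupied. The number of customers at the probes can rise above one
only by a collision. A misplacement either occurs at a collision or lowers that
number from above one. So there are at most twice as many misplacements as
collisions.

An \emph{event} is an entry or the end of a service of rate $1$ at a state
station. It is \emph{clean} if it starts a scan which runs alone to its end
with no other transition intervening. An event is clean unless it is a
collision, or the first other transition during its scan is a collision, or it
releases a misplaced customer. Call an event \emph{faulty} if it is not clean
or if its customer is not in the counter at time $2n$. There are
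$O(\epsilon\Lambda n)$ faulty events.

Consider a stretch of events none of which is faulty. After its first entry two
state stations are occupied. The next event must be the end of a hold in the
older one, and it must leave that station empty, as otherwise a customer would
be flagged. Only the new holder now remains, so the next event must be an
entry. Thus entries and ends of holds alternate, and each further entry reads
the state left by the preceding one.

Call a customer \emph{regular} if none of its events is within $4J$ events of a
faulty one. Regular customers read correct lists and join their tapes in the
order of arrival. Any $r$ consecutive arrivals that are all regular go to $r$
different tapes. Call $v$ \emph{sound} if all the customers $gv$, with $g$ a
product of at most $D$ pointers, are regular. The record of such a $v$ is
correct. A given customer equals $g_iv$ for at most $J$ regular $v$. Hence all
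but $O(\epsilon\Lambda n)$ customers are sound.

A sound $v$ passes the test of Lemma~\ref{le:test} unless two distinct
customers in its record have the same label. By FIFO, the customers in these
records are determined by the sequence of entries, each marked with its type,
its tape and whether its customer is regular. There are $e^{O(\Lambda n)}$ such
sequences. Each customer occurs in $O(1)$ of the records. If
$\epsilon\Lambda n$ records contain a coincidence, we can thus select
$c_0\epsilon\Lambda n$ disjoint pairs with equal labels, where $c_0>0$ is a
constant. For a given sequence there are $e^{O(\Lambda n)}$ selections. The
labels are independent and uniform, so this has probability at most
$e^{O(\Lambda n)}A^{-c_0\epsilon\Lambda n}$. For large $A$ it is covered by the
third term $\lambda^{(1+\epsilon)\Lambda n}$.

It remains to show that otherwise Lemma~\ref{le:test}(ii) applies, which is a
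contradiction. Let $v<v'$ be sound. Then $g_iv\le g_iv'$. The regular customers
of tape $i$ with numbers in $(g_iv,g_iv']$ leave it between the arrivals of $v$
and $v'$, each within $J$ entries after an arrival. Therefore
\begin{equation}\label{eq:incr}
g_iv'-g_iv=O\bigl(v'-v+\#\{\text{irregular customers in }(g_iv,g_iv']\}\bigr).
\end{equation}

At most $(r+2)n+\epsilon\Lambda n$ customers arrive before time $n$. When a
sound $v$ arrives later, tape $1$ holds $n+O(\epsilon n)$ customers. Hence
$v-g_1v=rn+O(\epsilon n+e_v)$, where $e_v$ counts the events of irregular
customers between the arrivals of $g_1v$ and $v$. Each such event is counted
for $O(n)$ values of $v$, because tape $1$ has length $O(n)$ and releases a
customer within the $J$ entries before each sound arrival. So
$\sum_ve_v=O(\epsilon\Lambda n^2)$, and
$v-g_1v=\ell N+O(\sqrt\epsilon\,n)$ for all but $O(\sqrt\epsilon\,\Lambda n)$
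customers.

Take as good the sound customers that satisfy this estimate and have no
coincidence. By \eqref{eq:incr}, the increments across the gaps add up to
$O(\sqrt\epsilon\,\Lambda n)$. For small $\epsilon$ and large $\Lambda$ all the
hypotheses of Lemma~\ref{le:test}(ii) hold. This proves \eqref{eq:upper}. \qed

\section{Proof of Lemma~\ref{le:key}}
\label{sec:key}

We identify $\T$ with the projective line by $x\mapsto\tan\pi x$, so that
$G=\mathrm{PSL}_2(\R)$ acts on it. The groups $\Gamma_0\subset\Gamma\subset G$,
the generating set $S$, the sets of cosets $\Sigma_{jl}$ and the operators
$T_{jl}$ are described in the appendix. Let $\tilde\Gamma$ be the group of
lifts of the elements of $\Gamma$ to $\R$.

\paragraph{Rigidity}
In the next three lemmas the functions and the number $t>0$ depend on a
suppressed index that tends to infinity.

\begin{lemma}\label{le:erg}
Let $\Omega\subset G$ be nonempty, bounded and open, and let $F:\Omega\to\R$ be
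measurable. Suppose $F(\gamma y)-F(y)\to0$ in measure on
$\Omega\cap\gamma^{-1}\Omega$ for every $\gamma\in\Gamma$. Then $F$ differs
from a constant by $o(1)$ in measure.
\end{lemma}

\begin{proof}
Enumerate the dense group $\Gamma$, starting with the identity. Extend $F$ to
$G$ by $F(y)=F(\gamma y)$, where $\gamma$ is the first element with
$\gamma y\in\Omega$. The hypothesis now holds on every bounded set. Restrict
$F$ to a bounded fundamental domain and regard it as a function on
$\Gamma_0\backslash G$. For real $u$ we have $T_{jj}e^{iuF}-e^{iuF}\to0$ in
$L^2$. By \eqref{eq:hecke} with $j$ large, $|\int e^{iuF}|\to1$. Thus
$F(y)-F(y^*)\to0$ in probability for independent uniform $y$ and $y^*$.
\end{proof}

The lemma applies to functions on $\T$ through the map $y\mapsto y(0)$. It also
applies to functions of positively ordered triples, on which $G$ acts simply
transitively.

\begin{lemma}\label{le:uni}
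Let $\psi:\T\to\T$ be measurable. If $\psi-\id=o(1)$ and
$\psi\gamma-\gamma\psi=o(t)$ in measure for every $\gamma\in\Gamma$, then
$\psi-\id=o(t)$ in measure.
\end{lemma}

\begin{proof}
Put $Y(y)=|\psi(y(0))-y(0)|/(ty'(0))$. By the chain rule, $\log(1+Y)$ satisfies
the hypothesis of Lemma~\ref{le:erg}. Multiplying $y$ on the right by an
element that fixes $0$ with derivative $1/2$ doubles $Y$. Hence
$\log(1+2Y)-\log(1+Y)\to0$, and so $Y\to0$ in measure.
\end{proof}

Let $\|k\|$ denote the sum of the supremum and the Lipschitz constant of $k$.
The point of the next lemma is that $t$ may tend to zero arbitrarily fast.

\begin{lemma}\label{le:rig}
Let $f_\gamma$, $\gamma\in\Gamma$, be maps of $\T$ such that
$\|f_\gamma-\gamma\|\to0$ and
$f_{\gamma_1}f_{\gamma_2}-f_{\gamma_1\gamma_2}=o(t)$ in measure. Then there is
a map $h$ with $\|h-\id\|\to0$ and $f_\gamma h-h\gamma=o(t)$ in measure for
every $\gamma$.
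\end{lemma}

\begin{proof}
Choose $t_0=o(t)$ such that the errors in the relations are $o(t_0)$. Choose
$\eta\to0$ such that $\|f_\gamma-\gamma\|=o(\eta)$ for all $\gamma$. Fix a
large integer $r$. Call $h$ \emph{$u$-accurate} if $|h-\id|\le\eta$, the
Lipschitz constant of $h-\id$ is at most $1/r$, and $|f_sh-hs|\le u$ for all
$s\in S$ outside a set of measure $r^{-2}$.

The identity is $\eta$-accurate. We show that, far enough along the sequence, a
$u$-accurate $h$ with $t_0\le u\le\eta$ yields a $u/2$-accurate map. Iteration
then gives a $t_0$-accurate map, and the lemma follows on letting $r$ grow
slowly. Below, implied constants do not depend on $r$, all estimates are
uniform in $h$ and $u$, and an \emph{exceptional} set is one of measure
$O(r^{-3})$.

\emph{Random expanding elements.} For $x\in\T$ let $y=R_xab\in G$. Here $R_x$
is the rotation by $x$, $a$ divides $\tan\pi x$ by $r^2$, and $b$ is Haar
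distributed on a fixed compact neighbourhood of the identity in the stabiliser
of $0$. Fix a smooth, compactly supported $\chi\ge0$ on $G$ with
$\sum_{\gamma\in\Gamma_0}\chi(\gamma y)=1$. Given a coset
$\zeta\in\Gamma_0\backslash\Gamma$, draw $\gamma(y,\zeta)\in\zeta$ with
probabilities $\chi(\gamma y)$. Its derivative at $x$ is of exact order $r^2$.

If $x$ is uniform, then $\Gamma_0y$ has density at most $r^{O(1)}$. Let
$|k|\le1$ on $\T$, and let $\zeta$ be uniform on $\Sigma_{jl}$ with
$\max(j,l)=r$. Applying \eqref{eq:hecke} to
$\sum_{\gamma\in\Gamma_0}\chi(\gamma y)k(\gamma y(0))$ gives
\begin{equation}\label{eq:mix}
\mathbf E\,k\bigl(\gamma(y,\zeta)x\bigr)=\int_\T k\nu\,dx+e(x),\qquad
\|e\|_{L^2(\T)}\le r^{O(1)}2^{-r},
\end{equation}
where $\nu$ is a fixed smooth probability density.

\emph{Chains.} Let $s\in S$, and suppose by symmetry that $s$ fixes $o_7$. Draw
$(y,\zeta)$ for $x$ and, independently, $(y^*,\zeta^*)$ for $sx$, with $\zeta$
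and $\zeta^*$ uniform on $\Sigma_{rr}$. Put $\gamma=\gamma(y,\zeta)$ and
$\gamma^*=\gamma(y^*,\zeta^*)$. Regard cosets as pairs of vertices and join
$\zeta$ to $\zeta^*s$ by $O(r)$ steps of length two. First move the vertex in
the first tree to $o_5$, to $s^{-1}o_5$ and on to its destination. Then move
the vertex in the second tree through $o_7$.

At every stage one of the two vertices is uniform on a sphere of radius $2r$,
which is why two trees are needed. More precisely, each coset up to the visit
to $o_5$ is uniform on some $\Sigma_{jr}$, and we represent it by
$\gamma(y,\cdot)$. Each later coset is $\zeta's$ with $\zeta'$ uniform on some
$\Sigma_{jr}$ or $\Sigma_{rl}$, and we represent it by $\gamma(y^*,\zeta')s$.
This gives a chain $\gamma_0,\gamma_1,\ldots$ from $\gamma$ to $\gamma^*s$.

The element $(y^*)^{-1}sy$ lies in a fixed compact set. Indeed,
$sR_x=R_{sx}b_1$ with $b_1$ in a compact part of the stabiliser of $0$. If
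$b_1$ is $\xi\mapsto c_1\xi/(1+c_2\xi)$ in the coordinate $\xi=\tan\pi x$, then
$a^{-1}b_1a$ is obtained by replacing $c_2$ with $c_2/r^2$. Consequently all
the $\gamma_iy$ lie in a fixed compact set. So $\gamma_i'(x)$ is of exact order
$r^2$, and the $\gamma_{i+1}\gamma_i^{-1}$ lie in a fixed finite set
$S_1\subset\Gamma$.

\emph{Gaining precision.} The elements of $S_1$ are words of bounded length in
$S$. Hence $|f_{s_1}h-hs_1|=O(u)$ for all $s_1\in S_1$ outside a set of measure
$O(r^{-2})$. By \eqref{eq:mix}, for $x$ outside an exceptional set, all the
points $\gamma_ix$ avoid this set with probability $1-O(1/r)$. Put
$h_\gamma=f_\gamma^{-1}h\gamma$. In that event, by the relations,
\[
f_{\gamma_{i+1}}h_{\gamma_i}x
=f_{\gamma_{i+1}\gamma_i^{-1}}h\gamma_ix+o(t_0)=h\gamma_{i+1}x+O(u).
\]
Only finitely many group elements occur for fixed $r$, so the first equality
fails only for a set of $x$ of measure $o(1)$. Near $\gamma_{i+1}x$ the map
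$f_{\gamma_{i+1}}^{-1}$ has Lipschitz constant $O(r^{-2})$. Therefore
$h_{\gamma_i}x-h_{\gamma_{i+1}}x=O(u/r^2)$. Summing along the chain and using
the relations once more, we obtain
\[
f_sh_\gamma x-h_{\gamma^*}sx=O(u/r)\quad\text{with probability }1-O(1/r).
\]
Let $\bar hx$ be the median of $h_\gamma x$. Taking $s$ to be the identity
shows that $h_\gamma x-\bar hx=O(u/r)$ with probability $1-O(1/r)$. Thus
$f_s\bar h-\bar hs=O(u/r)$ outside an exceptional set.

\emph{Restoring the Lipschitz bound.} Since $\gamma$ expands at $x$, we have
$|\bar h-\id|\le\eta/2$. Also, $h_\gamma'=h'\circ\gamma+o(1)$ uniformly. Apply
\eqref{eq:mix} to $k=h'-1$, noting that $\int k\nu=-\int(h-\id)\nu'=o(1)$. For
$|x^*-x|\le\sqrt\eta$, with $\gamma$ drawn for $x$, let
\[
Y=h_\gamma x^*-h_\gamma x-(x^*-x).
\]
The law of $\gamma$ depends continuously on $x$. By the maximal inequality,
$\mathbf EY=O(r^{-2})|x^*-x|$ for $x$ outside an exceptional set. Moreover,
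$|Y|\le2|x^*-x|/r$.

If $x^*$ is also nonexceptional, then with probability $1-O(1/r)$ the variable
$Y$ is within $O(u/r)$ of the increment of $\bar h-\id$ from $x$ to $x^*$. That
increment is therefore $O(r^{-2})|x^*-x|+O(u/r)$. For $|x^*-x|>\sqrt\eta$ it is
at most $\sqrt\eta\,|x^*-x|$. McShane's formula, truncated at $\pm\eta$, gives
a $1/r$-Lipschitz function within $O(u/r)$ of $\bar h-\id$ outside an
exceptional set. Adding the identity gives a $u/2$-accurate map.
\end{proof}

\paragraph{The model configurations}
Let $L\in\N$ and let $M\in\Fib$ be large. Put
\[
B_3=M^2,\qquad B_2=LM^4,\qquad B_1=N=L^2M^6 .
\]
The intervals $[kB_i,(k+1)B_i)$ are the \emph{cells of level $i$}. A point $v$
has coordinates $\theta_i(v)=v/B_i\in\T$, which we also write as $(a,b,x)$. Let
$\xi_a(x)=-\cot\pi(x-a)$ be the affine coordinate in which $a$ is at infinity.
We abbreviate $\xi=\xi_a(x)$ and $\beta=\xi_a(b)$.

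Fix $s\in\Gamma$ close to the identity but different from it, and let
$t(a,b)=(1-\varphi)(\xi_a(sb)-\beta)$. Choose an open rectangle $I\times I'$ on
whose closure $|\beta|<1$, $|t|<1/10$, $sa\ne a$ and
$\partial t/\partial b\ne0$. Choose $\sigma>0$ such that each interval
$t(a,I')$, $a\in I$, has length at least $10\sigma$. Put $p=\sigma/M$ and
$u=t+p\{t/p\}$. We use three kinds of maps.
\begin{enumerate}
\item \emph{Level maps.} These are $f_{i,\gamma}v=B_i\gamma(v/B_i)$ for
$\gamma\in\tilde\Gamma$, and the translations $\rho_{i,k}$ by $B_i/k$ for
$k\in\N$. The translation by $B_i$ is denoted by $z_i$.
\item \emph{Fibre maps.} These move $v$ by $B_3$ times the displacement of $x$,
within $\T\setminus\{a\}$, under a formula in $\xi$. They are
\[
H:\xi\mapsto\beta+\varphi(\xi-\beta),\qquad\tau_y:\xi\mapsto\xi+y,\qquad
W:\xi\mapsto\xi+p\{\xi/p\},
\]
where $y\in\{p,\sigma,\varphi\sigma,t,u\}$. In $H$ we replace $\beta$ by a
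Lipschitz function of $(a,b)$ that equals $\beta$ when $|\beta|\le2$. The maps
$\tau_t$ and $\tau_u$ are the identity outside $I\times I'$, and $W$ is the
identity for $|\xi|>100$.
\item \emph{Cell maps.} For $i=1,2$, the map $\Phi_{i,\gamma}$ translates each
cell of level $i+1$ by a multiple of $B_{i+1}$ and is within $O(B_{i+1})$ of
$f_{i,\gamma}$. For each of the five $y$, the map $\Psi_y$ translates the cells
of level $3$ by multiples of $B_3$ of size $O(B_2)$. On $I\times I'$ it
increases $\beta$ by $y/(1-\varphi)$, up to rounding. We take
$\Psi_t=\Phi_{2,s}$, and let the other four be the identity elsewhere.
\end{enumerate}

The level maps and $H,\tau_p,\tau_\sigma,\tau_{\varphi\sigma}$ are bi-Lipschitz
uniformly in $L$ and $M$. We take them as letters. Each remaining map agrees at
every point with one of a bounded number of uniformly bi-Lipschitz maps that
commute with $z_1$. To see this, suppose that a map is increasing and
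bi-Lipschitz on disjoint intervals of length of order $d$, and is within $O(d)$
of a bi-Lipschitz map. Keeping a sparse subfamily of the intervals and
interpolating linearly gives a bi-Lipschitz map, and a bounded number of
subfamilies suffice. This applies with $d=B_2$, $pB_2$, $B_3$ or $pB_3$. For
$\Psi_y$ it is applied both before and after rounding.

The maps so obtained are the remaining letters. The colour of $v$ consists of
$\theta_1,\theta_2,\theta_3$ and of the choices of these letters at $v$. Each
choice is constant on $[v-1,v+1]$ outside a vanishing fraction of the points.

We now list the relations that we need. They hold outside a fraction of the
points that vanishes as $M\to\infty$. A map $\Psi$ \emph{respects level $i$} if
$\theta_i\Psi=\theta_i$ and $\Psi f_{i,\gamma}v=z_i^jf_{i,\gamma}\Psi v$ for
some $j$ bounded in terms of $\Psi$ and $\gamma$. The maps $z_1,z_2$ and
$\Phi_{1,\gamma}$ respect levels $2$ and $3$. The maps $z_3$, $\Phi_{2,\gamma}$
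and $\Psi_y$ respect level $3$.

Write $f\approx g$ if $fv=z_3^jgv+O(1/L)+o(1)$ for some bounded $j$. Let
$\Delta_\gamma=f_{3,\gamma}\Phi_{2,\gamma}\Phi_{1,\gamma}$, which applies
$\gamma$ to all three coordinates, and let
$\Omega=\{(a,b,x):|\beta|<2,\ 3<\xi<100\}$. Rounding changes $a$ and $b$ by
$O(1/(LB_3))$, and hence changes a fibre map by $O(1/L)$. Therefore
\begin{gather}
\Delta_\gamma H\approx H\Delta_\gamma\quad\text{on }
\Omega\cap\gamma^{-1}\Omega,\label{eq:equi}\\
fz_i\approx z_if\ \text{ for every fibre map }f,\qquad
f\Phi_{2,\gamma}\approx\Phi_{2,\gamma}f\ \text{ for }f=W,\tau_p.
\label{eq:comm}
\end{gather}
On $I\times I'$, since $\varphi^2=\varphi+1$,
\begin{gather}
\Psi_y\tau_yH\approx H\Psi_y,\label{eq:trans}\\
H\tau_\sigma\approx\tau_{\varphi\sigma}H,\qquad
H\tau_{\varphi\sigma}\approx\tau_{\varphi\sigma}\tau_\sigma H.\label{eq:gold}
\end{gather}
If also $10<\xi<20$, then $W$ has slope $2+o(1)$ and
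\begin{equation}\label{eq:saw}
\tau_p^jW\tau_t\approx\tau_uW\ \text{ for $j=0$ or $1$},\qquad
W\tau_\sigma\approx\tau_\sigma W.
\end{equation}

Finally, some commutators have finite limits. Let $H_{ab}$ be the M\"obius map
that defines $H$, and let $\tilde\tau=f_{3,s}\tau_pf_{3,s}^{-1}$. In the same
region, up to $o(1)$,
\begin{gather}
Hz_2^L-z_2^LH=\partial_aH_{ab}(x),\qquad
Hz_3^L-z_3^LH=\partial_bH_{ab}(x),\label{eq:tie}\\
\tau_p\tilde\tau-\tilde\tau\tau_p=\sigma^2\kappa(a,x),\label{eq:brack}\\
W\tau_{\varphi\sigma}-\tau_{\varphi\sigma}W
=\frac{\sigma}{\sqrt5}\,(\xi_a^{-1})'(\xi+\varphi\sigma).\label{eq:dio}
\end{gather}
Here $\kappa$ is, up to sign, the Lie bracket of $\partial/\partial\xi$ and its
image under $s$. It vanishes only at isolated $x$, because $sa\ne a$. In
\eqref{eq:brack} we used $p^2B_3=\sigma^2$. In \eqref{eq:dio} we used
$\{\varphi M\}\sim1/(\sqrt5M)$, which holds for $M\in\Fib$.

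For fixed $L$, take a subsequence of $M\in\Fib$ along which the law of the
picture at a uniform point converges. Let $\cK_L$ be the support of the limit.
Part (i) of Lemma~\ref{le:key} holds with $\cK=\cK_L$ for every $L$.

\paragraph{Coordinates in an imitation}
Suppose that part (ii) fails for all $L$ and $\delta$. For each $L$ take a
$\delta_L$-imitation of $\cK_L$, of size $N$, that violates it. We let
$L\to\infty$, with $\delta_L$ decreasing as fast as we need. We shall reach a
contradiction by showing that $N\sim L^2M^6$ with $M\in\Fib$. We keep the names
of the maps, and the $\theta_i$ now denote components of the colour.

Call a random point \emph{typical} if it avoids, with probability tending to
one, every set that meets each interval $[-CN,CN]$ in measure $o(N)$. Estimates
at typical points are understood in probability. A closed condition on pictures
that holds in the models, outside a vanishing fraction of the points, holds on
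$\cK_L$. It therefore holds at typical points up to $o(1)$. This covers the
relations listed above, the group relations and the order relations.

All our maps, and the inverses of the letters, take typical points to typical
points. Averaging each letter over intervals of slowly vanishing length changes
it by $o(1)$ and turns increments over rational steps into derivatives. We may
thus assume that, at typical points, $f_{i,\gamma}'=\gamma'(\theta_i)+o(1)$ and
that $\rho_{i,k}$ and $z_i^L$ have derivative $1+o(1)$. By the maximal
inequality, such statements also hold in measure on every interval of length
$O(N)$ around a typical point.

Put $B_i(v)=z_iv-v$. Since $\rho_{i,k}^k=z_i+o(1)$, the map $\rho_{i,k}$ moves
the points within $O(B_i(v))$ of $v$ by $(1/k+o(1))B_i(v)$. Its powers can thus
serve as a ruler. If in the models $(f_wv-f_{w'}v)/B_i$ is bounded, or tends to
a continuous function of the colour, then the same is true in the imitations,
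with $B_i$ evaluated at $f_{w'}v$. In particular, $B_3(v)\to\infty$ and
$LB_{i+1}(v)=o(B_i(v))$.

\begin{lemma}\label{le:coord}
There are constants $B_i$, with $B_1=N$, and maps $X_i:\R\to\T$ with the
following properties. On each cell $[kB_i,(k+1)B_i)$ the map $X_i$ is an
increasing bijection onto $\T$, with $B_iX_i'$ bounded above and away from
zero. At typical points $B_i(v)\sim B_i$, $B_iX_i'\to1$, $X_i=\theta_i+o(1)$
and
\[
X_if_{i,\gamma}=\gamma X_i+o(1/B_i),\qquad X_i\Psi=X_i+o(1/B_i).
\]
Here $\Psi$ is any of the cell maps, $z_j$ or $z_j^L$ that respects level $i$.
\end{lemma}

\begin{proof}
Suppose first that $B_i(v)\sim B_i$ is known, as it is for $i=1$. Consider a
cell $[v_0,v_0+B_i)$ around which our statements hold in measure at scale
$B_i$. All but a vanishing fraction of the cells are of this kind. On the
others we let $X_i$ be linear.

By the ruler, $\gamma\theta_i-\theta_i$ is close in measure to
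$(f_{i,\gamma}v-v)/B_i$, which is a Lipschitz function of $v/B_i$. The
functions $\theta\mapsto\gamma\theta-\theta$ separate the points of $\T$. Along
subsequences, $\theta_i(v_0+B_i\,\cdot)$ therefore converges in measure to a
continuous function. As $\theta_i\rho_{i,k}=\theta_i+1/k+o(1)$, we get
$\theta_i(v)=\theta_0+(v-v_0)/B_i+o(1)$ in measure.

Let $\pi_0$ map $[v_0,z_iv_0)$ linearly onto $[\theta_0,\theta_0+1)$, and
continue it by $\pi_0z_i=\pi_0+1$. The maps $\pi_0f_{i,\gamma}\pi_0^{-1}$
induce maps of $\T$. After Lipschitz truncation they satisfy the hypotheses of
Lemma~\ref{le:rig} with $t=1/B_i$. Put $X_i=h^{-1}\pi_0$ on the cell, and
adjust it near an endpoint to make it a bijection.

By Lemma~\ref{le:uni}, the continuation $h^{-1}\pi_0$ agrees with the
coordinates of nearby cells up to $o(1/B_i)$ in measure. This gives the first
displayed relation. The second follows from Lemma~\ref{le:uni} applied to
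$\psi=X_i\Psi X_i^{-1}$, where the inverse is taken on a cell.

It remains to prove that $B_i(v)$ is asymptotically constant for $i=2,3$. By
the ruler,
$f_{1,\gamma}z_iv-f_{1,\gamma}v\sim\gamma'(\theta_1)B_i(f_{1,\gamma}v)$. By
integrating the derivative, it is also asymptotic to $\gamma'(\theta_1)B_i(v)$.
Lemma~\ref{le:erg} therefore applies to $\log B_i(X_1^{-1}(\cdot))$.
\end{proof}

Put $N_1=B_1/B_2$ and $N_2=B_2/B_3$. From now on $(a,b,x)=(X_1,X_2,X_3)(v)$,
and $\xi$ and $\beta$ are computed from these coordinates. A relation
$f\approx g$ implies that $X_3f=X_3g+o(1/B_3)$.

Given a triple $(a,b,x)$, find the point of $[0,N)$ with $X_1=a$. In its cell
of level $2$ find the point with $X_2=b$. In the cell of level $3$ of that
point find the point with $X_3=x$, and call it $V(a,b,x)$. For a uniform triple
this point is typical. Its density is of exact order $1/N$ on all but $o(N)$ of
$[0,N)$.

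Call two typical points $v,v^*$ \emph{equivalent} if their coordinates differ
by $O(1/N_1)$, $O(1/N_2)$ and $o(1/B_3)$ respectively. Then
$v^*=z_3^{j_3}z_2^{j_2}z_1^{j_1}v+o(1)$, with the $j_i$ bounded in probability.
Indeed, move $v$ successively into the cells of $v^*$ of levels $1$, $2$ and
$3$. By Lemma~\ref{le:coord}, the remaining distance is $O(B_2)$, then
$O(B_3)$, then $o(1)$. By \eqref{eq:comm}, for every fibre map $f$,
\begin{equation}\label{eq:stable}
X_3fv^*=X_3fv+o(1/B_3)\quad\text{if $v$ and $v^*$ are equivalent.}
\end{equation}

\paragraph{Identifying the dilation and the translations}
Let $\omega=1/B_3+L/N_1+L/N_2$, so that $\omega\to0$ and $1/N_i=o(\omega)$. On
$\Omega$ consider the cross-ratio
\[
\mu(v)=\frac{\xi_a(X_3Hv)-\beta}{\xi-\beta}.
\]
The map $\Delta_\gamma$ applies $\gamma$ to the coordinates, and
$\Delta_\gamma V(a,b,x)$ is equivalent to $V(\gamma a,\gamma b,\gamma x)$.
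Cross-ratios are invariant under $G$. By \eqref{eq:equi} and \eqref{eq:stable},
Lemma~\ref{le:erg} applies to $\mu(V(\cdot))/\omega$. So there is a constant
$\mu$ such that, at typical points over $\Omega$,
\begin{equation}\label{eq:H}
\xi(Hv)=\beta+\mu(\xi-\beta)+o(\omega).
\end{equation}
The ruler shows that $\mu\to\varphi$.

The map $z_2^L$ increases $a$ by $(1+o(1))L/N_1$, and $z_3^L$ increases $b$ by
$(1+o(1))L/N_2$. They change the other coordinates by $o(\omega)$. Comparing
\eqref{eq:H} with \eqref{eq:tie} gives $L/N_i=1/B_3+o(\omega)$ for $i=1,2$.
Hence
\begin{equation}\label{eq:size}
\omega\sim3/B_3,\qquad N=N_1N_2B_3\sim L^2B_3^3 .
\end{equation}

Let $(a,b)\in I\times I'$. By \eqref{eq:trans} and \eqref{eq:H},
\[
\xi(\tau_yHv)-\xi(Hv)=(1-\mu)\bigl(\beta(\Psi_yv)-\beta(v)\bigr)+o(\omega).
\]
Since $\Psi_y$ respects level $3$, the right-hand side changes by $o(\omega)$
under each $f_{3,\gamma}$. By Lemma~\ref{le:erg} it is constant on a typical
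cell of level $3$ and its neighbours, up to $o(\omega)$ in measure. Thus, for
$6<\xi<100$, the map $\tau_y$ acts as $\xi\mapsto\xi+\hat y+o(\omega)$, where
$\hat y$ depends only on $(a,b)$. We may take
$\hat t=(1-\mu)(\xi_a(sb)-\beta)$.

Write $\sigma_1$ and $\sigma_2$ for the values of $\hat y$ at $y=\sigma$ and
$y=\varphi\sigma$. By the ruler, $\sigma_1\to\sigma$ and $\hat p\to0$. By
\eqref{eq:gold}, $\sigma_2=\mu\sigma_1+o(\omega)$ and
$\mu\sigma_2=\sigma_1+\sigma_2+o(\omega)$. The two sides of \eqref{eq:brack}
correspond to changes of $X_3$ by $\hat p^2(\kappa+o(1))+o(\omega)$ and by
$(\sigma^2\kappa+o(1))/B_3$. Also, $\tau_p$ moves points forwards. We conclude
that
\begin{equation}\label{eq:amp}
\sigma_2=\varphi\sigma_1+o(\omega),\qquad\hat p\sim\sigma/\sqrt{B_3}.
\end{equation}
In particular, $\omega=o(\hat p)$.

\paragraph{Extracting the integers}
Let $g(v)=\xi(Wv)-\xi(v)$. By \eqref{eq:comm}, \eqref{eq:stable} and
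Lemma~\ref{le:erg} applied in the variable $b$, neither $g(V(a,b,x))$ nor
$\hat p$ depends on $b$, up to $o(\omega)$ in measure. Fix a typical $a\in I$.
We then have a number $\hat p$ and a function $g(\xi)$. Let $\equiv$ denote
congruence modulo $\hat p$ up to $o(\omega)$. By \eqref{eq:saw} and
\eqref{eq:stable},
\[
g(\xi+\hat t(b))-g(\xi)\equiv\hat u(b)-\hat t(b)
\]
in measure for $b\in I'$ and $10<\xi<20$.

The values $\hat t(b)$ for which this holds for most $\xi$ fill all but $o(1)$
of an interval of length at least $9\sigma$. Every $y\in[0,4\sigma]$ is a
difference of two such values. So there is a function $d$ such that, uniformly
in $y\in[0,4\sigma]$,
\[
g(\xi+y)-g(\xi)\equiv y+d(y)\quad\text{in measure for }11<\xi<19.
\]
It follows that $d(y+y^*)\equiv d(y)+d(y^*)$ uniformly. Since $W$ has slope
$2+o(1)$ on unit intervals and moves points by $o(B_3)$, we also have
$d(y)\equiv0$ for $y\le\omega$.

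We can therefore choose real values of $d$, with $d(0)=0$, whose increments
over steps of length at most $\omega$ are $o(\omega)$. The quantity
$d(y+y^*)-d(y)-d(y^*)$ vanishes at $y^*=0$, changes by $o(\omega)$ in each
step, and stays within $o(\omega)$ of $\hat p\Z$. Hence it is $o(\omega)$
throughout.

Put $d_0(y)=d(y)-y\,d(2\sigma)/(2\sigma)$. On $[0,2\sigma]$ this function is
bounded and satisfies $2d_0(y)=d_0(2y\bmod2\sigma)+o(\omega)$. Taking suprema
shows that $d_0=o(\omega)$ there. Since $d(2\sigma)=o(1)$, there is a number
$k=1+o(1)$ such that
\[
g(\xi+y)-g(\xi)\equiv ky,\qquad0\le y\le2\sigma .
\]

Take $y=\sigma_1$ and $y=\sigma_2$ at a typical $b$. By the second relation in
\eqref{eq:saw} and by \eqref{eq:dio}, there are integers $M$ and $M'$ such that
\[
k\sigma_1=M\hat p+o(\omega),\qquad
k\sigma_2=M'\hat p+\frac{\sigma}{\sqrt5B_3}+o(\omega).
\]
By \eqref{eq:size} and \eqref{eq:amp}, $M\sim\sqrt{B_3}$ and
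$M(\varphi M-M')\to1/\sqrt5$. Therefore
\[
M'^2-MM'-M^2=-(\varphi M-M')(M'+M/\varphi)\to-1 .
\]
The left-hand side is an integer, so it eventually equals $-1$ and $M\in\Fib$.
By \eqref{eq:size}, $N\sim L^2M^6$. This contradiction proves
Lemma~\ref{le:key}. \qed

\appendix
\section{Review of quaternion lattices and Hecke operators}

Let $\mathcal O$ be a maximal order in the quaternion algebra over $\mathbb Q$
that is ramified exactly at $2$ and $3$. This algebra splits over $\R$,
$\mathbb Q_5$ and $\mathbb Q_7$. Let $\Gamma_0$ and $\Gamma$ be the images in
$G=\mathrm{PSL}_2(\R)$ of the elements of norm one of $\mathcal O$ and of
$\mathcal O[1/35]$. The following facts are standard, see Voight \cite{Voi}.

The group $\Gamma_0$ is discrete and cocompact in $G$, hence finitely
generated. The group $\Gamma$ acts on the Bruhat--Tits trees at $5$ and $7$,
and $\Gamma_0$ is the stabiliser of a pair of vertices $(o_5,o_7)$. By strong
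approximation, $\Gamma$ is dense in $G$ and is transitive on the pairs of
vertices at even distances from $o_5$ and $o_7$. We identify the coset
$\Gamma_0\gamma$ with the pair $\gamma^{-1}(o_5,o_7)$.

It follows that $\Gamma$ has a finite symmetric generating set $S$, containing
the identity, each element of which fixes one of $o_5,o_7$ and moves the other
by at most $2$. Since cosets of $\Gamma_0$ are discrete, a bounded subset of
$G$ contains only finitely many elements of $\Gamma$ that move $o_5$ and $o_7$
by at most $2$.

Let $\Sigma_{jl}$ be the set of cosets whose vertices are at distances $2j$ and
$2l$ from $o_5$ and $o_7$. Give $\Gamma_0\backslash G$ its invariant
probability measure and define the Hecke operators
\[
T_{jl}F(y)=\frac1{|\Sigma_{jl}|}\sum_{\Gamma_0\gamma\in\Sigma_{jl}}F(\gamma y).
\]
There is a constant $C$ such that, for all $F\in L^2(\Gamma_0\backslash G)$,
\begin{equation}\label{eq:hecke}
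\Bigl\|T_{jl}F-\int F\Bigr\|_{L^2}\le C\,2^{-j-l}\|F\|_{L^2}.
\end{equation}
This is the usual bound towards the Ramanujan conjecture. By Jacquet and
Langlands \cite{JL}, the representations orthogonal to the constants come from
cuspidal representations of $\mathrm{GL}_2$. By Gelbart and Jacquet \cite{GJ},
their local parameters at $p=5,7$ have moduli between $p^{-1/4}$ and $p^{1/4}$.
The average over a sphere of radius $2j$ in the tree at $p$ therefore has norm
$O(p^{-j/2})$ on them.

\end{document}
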